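\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RelExt}{{\mathcal E}xt}
\newcommand{\RelHom}{{\mathcal H}om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\EndProof}{\hfill $\Box$}

\begin{document}

\begin{center}
{\Large\bf A short proof of the diagonal formula for moduli spaces
of sheaves on symplectic surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Consider an $m$-dimensional moduli space $\M$ of stable sheaves on a
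complex projective K3 or abelian surface. Markman proved that the diagonal
of $\M\times\M$ represents the $m$-th Chern class of the shifted relative
extension complex of two universal sheaves \cite[Theorem 1]{markman}.
We derive his theorem (Theorem \ref{thm-diagonal} below) from one application
of the ordinary Porteous formula. All three of its parts are obtained, in the
Chow ring with integer coefficients, and $\M$ need not be complete or
connected.

The proof is in Section \ref{sec-diagonal}. The shifted extension complex is
represented by vector bundles $V_{-1}\to V_0\to V_1$, and the obstacle to using
Porteous' formula is that $V_0\to V_1$ is not surjective along the diagonal.
We pull back to the total space of $V_1$ and add the tautological section.
The resulting map $V_0\oplus\OO\to V_1$ is surjective outside codimension
$m+1$. Neither the pullback, nor the trivial summand, nor the removal of a set
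of codimension $m+1$ affects $c_m$. What remains is a map of two vector bundles
which degenerates over the diagonal, in the expected codimension.

Section \ref{sec-general} records the form which the result takes when there
is no universal sheaf.

The use of Porteous' formula for the diagonal goes back to Ellingsrud and
Str{\o}mme \cite{ES} and to Beauville \cite{beauville}, in situations where
$\Ext^2$ vanishes. For symplectic surfaces, the case $m=2$ goes back to Mukai
\cite{mukai-tata}. Markman's proof of the general case rests on
\cite[Lemma 4]{markman}. There one blows up the diagonal, performs an elementary
transformation of $V_{-1}$, passes to a projective bundle, and evaluates an
auxiliary class twice, once by the excess Porteous formula. Kaledin, Lehn and
Sorger \cite[Section 4]{KLS} use a shorter calculation, with one of the two
sheaves fixed. They modify both ends of the complex on a blow-up, obtain a
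vector bundle of rank $m-2$, and compute the contribution of the exceptional
divisor to the Chern classes. For the corresponding bundle on the blow-up of
the diagonal see \cite[Section 4]{markman-BB}. Liu and Shen
\cite[Lemma 5.2]{LS} recently proved the formula in Bott--Chern cohomology,
starting from a first order description of both differentials along the
diagonal. Marian and Zhao \cite{MZ} observed, again with one sheaf fixed, that
the rank alone forces $c_{m-1}$ to vanish and determines $c_m$ up to a constant.
For the value of the constant they appeal to Markman's lemma.

Our argument needs no blow-up, no excess intersection formula, no expansion of
Chern polynomials, and no derivatives of the differentials. The new step is
the proof of part \ref{item-lemma-cm} of Lemma \ref{lemma-complex}. The
reduction to a three-term complex and the deduction of part \ref{item-ext1}
of the Theorem follow \cite{markman}. The use of base change and duality to
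produce the complex, and the argument for $c_{m-1}$, follow \cite{MZ}.
Computing a Chow group on an open subset of a vector bundle is a familiar
device, for instance from equivariant intersection theory \cite{totaro,EG}.
It is a relative of Jouanolou's trick, which suggested its use here.

\section{The diagonal as an ordinary degeneracy locus}
\label{sec-diagonal}

Varieties are complex and of pure dimension. They may be disconnected, in
which case ranks are read on each component. We write $A^i$ for the Chow group
of cycles of codimension $i$, with integer coefficients.

Fix a polarized K3 or abelian surface $S$, a rank $r\geq 0$, and Chern classes
in $H^*(S,{\mathbb Z})$. Let $\M$ be the moduli space of stable sheaves with
these invariants. By Mukai's theorem \cite{mukai-symplectic}, the
quasi-projective scheme $\M$ is smooth, of even dimension
$m=\dim\Ext^1(E,E)$, $E\in\M$. A non-zero homomorphism between two sheaves in
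$\M$ is an isomorphism, and their endomorphisms are scalars
\cite[Section 1.2]{HL}. Serre duality, $\Ext^2(E,F)\cong\Hom(F,E)^*$, then gives
\begin{equation}
\label{eq-fibers}
\dim\Hom(E,F)\ =\ \dim\Ext^2(E,F)\ =\
\begin{cases}1&\text{if } E\cong F,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
for $E,F\in\M$. The number $\chi(E,F)=\sum(-1)^i\dim\Ext^i(E,F)$ depends only
on the fixed invariants, so it equals $\chi(E,E)=2-m$.

Set $X:=\M\times\M$ and let $\Delta\subset X$ be the diagonal. Let $\E'$ and
$\E''$ be universal sheaves on $\M\times S$. We pull them back to
$\M\times S\times\M$, using the first copy of $\M$ for $\E'$ and the second for
$\E''$, and keep their names. With $\pi:\M\times S\times\M\to X$ the projection,
put
\[
\RelExt^i\ :=\ \RelExt^i_\pi(\E',\E''),
\qquad
\RelExt^!\ :=\ \sum_i(-1)^i[\RelExt^i]\ \in\ K(X).
\]

\begin{thm}
\label{thm-diagonal}
{\rm (Markman)} Let $m\geq 2$. The following equalities hold in $A^*(X)$, and
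hence also in $H^*(X,{\mathbb Z})$.
\begin{enumerate}
\item\label{item-cm}
$c_m(-\RelExt^!)=[\Delta]$.
\item\label{item-cm-1}
$c_{m-1}(-\RelExt^!)=0$.
\item\label{item-ext1}
$c_{m-1}(\RelExt^1)=0$ and
$c_m(\RelExt^1)=\bigl(1-(m-1)!\bigr)[\Delta]$.
\end{enumerate}
\end{thm}

If $m=0$, only part \ref{item-cm} has content, and it is still true. Indeed,
$\chi(E,F)=2$ and (\ref{eq-fibers}) force $E\cong F$, so $\M$ has at most one
point. We recall the main application, with its usual proof
\cite{ES,beauville,markman}.

\begin{cor}
Suppose that $\M$ is complete and carries a universal sheaf $\E$. Then the
subalgebra $R\subset H^*(\M,\QQ)$ generated by the K\"unneth factors of the
classes $c_i(\E)$ is all of $H^*(\M,\QQ)$.
\end{cor}

\noindent
{\bf Proof:}
Take $\E'=\E''=\E$. By Grothendieck--Riemann--Roch, the class
$ch(\RelExt^!)=\pi_*\bigl(ch(\E')^\vee\, ch(\E'')\, td_S\bigr)$
lies in $R\otimes R$. Hence so does $c_m(-\RelExt^!)=[\Delta]$. As a
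correspondence, $[\Delta]$ therefore maps $H^*(\M,\QQ)$ into $R$. But it acts as
the identity.
\EndProof

\bigskip
Given a homomorphism of vector bundles $h:A\to B$, let $D(h)$ be the closed
subscheme defined by the minors of $h$ of size $\rank A$. Its points are those
where $h$ is not injective on the fiber. We use three standard facts about a
smooth variety $Y$.

\begin{itemize}
\item[(A)]
Pullback to the total space of a vector bundle on $Y$ is an isomorphism on
$A^i$. So is restriction to the complement of a closed subset of codimension
greater than $i$ \cite[Theorem 3.3 and Proposition 1.8]{fulton}.
\item[(B)]
(Porteous' formula.) If $D(h)\subset Y$ is empty or of pure codimension
$k:=\rank B-\rank A+1\geq 1$, then $c_k(B-A)=[D(h)]$
\cite[Theorem 14.4]{fulton}.
\item[(C)]
Let $L$ be a line bundle on a smooth closed subvariety $Z\subset Y$ of
codimension $k\geq 1$, regarded as a sheaf on $Y$. Then $c_i(L)=0$ for $0<i<k$,
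and $c_k(L)=(-1)^{k-1}(k-1)!\,[Z]$ \cite[Example 15.3.1]{fulton}.
\end{itemize}
Fact (C) is needed only for part \ref{item-ext1}.

\bigskip
\noindent
{\bf Proof:} (of Theorem \ref{thm-diagonal})
As $X$ is smooth and quasi-projective, the object
$R\pi_*R\RelHom(\E',\E'')[1]$ is represented by a bounded complex $V_\bullet$ of
vector bundles. The morphism $\pi$ is flat, and $\E'$, $\E''$ are flat over $X$.
For every affine scheme $T$ of finite type over $X$, base change
\cite[Theorem 3.10.3]{lipman} therefore gives isomorphisms
\begin{equation}
\label{eq-base-change}
H^i\bigl(\Gamma(T,V_\bullet|_T)\bigr)\ \cong\
\Ext^{i+1}_{T\times S}(\E'_T,\E''_T),
\end{equation}
functorial in $T$. In particular, the fibers of $V_\bullet$ have cohomology only
in degrees $-1,0,1$. If the last term of $V_\bullet$ has degree greater than $1$,
then the last differential is surjective on every fiber, and we may replace the
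last two terms by its kernel. Repeating this, and arguing dually at the other
end, we may assume that $V_\bullet$ is
\[
V_{-1}\ \xrightarrow{\ g\ }\ V_0\ \xrightarrow{\ f\ }\ V_1 .
\]
Its class $V_0-V_{-1}-V_1$ in $K(X)$ is $-\RelExt^!$, and has rank $m-2$.
By (\ref{eq-fibers}) and (\ref{eq-base-change}), the vector spaces $\ker g(x)$
and $\coker f(x)$ are one-dimensional for $x\in\Delta$ and zero for
$x\notin\Delta$. We check the well known scheme-theoretic form of this statement.

\begin{claim}
\label{claim-reduced}
$D(g)=\Delta$ as schemes, and $\coker(g^*)$ is a line bundle on $\Delta$.
\end{claim}

\noindent
{\bf Proof:}
We may work on a small affine neighborhood of a point of $\Delta$. Since $g$ has
a one-dimensional kernel at that point, there are frames in which
$g=\left(\begin{smallmatrix}I&0\\0&a\end{smallmatrix}\right)$, where $I$ is an
identity matrix and $a$ is a single column. Then $D:=D(g)$ is the zero scheme of
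$a$, and $\coker(g^*)\cong\OO_D$.

The last frame vector of $V_{-1}$ is a nowhere vanishing section, which is
killed by $g|_D$. By (\ref{eq-base-change}) it defines a homomorphism
$\varphi:\E'_D\to\E''_D$ which is non-zero, hence an isomorphism, over each
closed point of $D$. As $\E''_D$ is flat over $D$, Nakayama's lemma shows that
$\varphi$ is an isomorphism. The two families thus have the same classifying
morphism $D\to\M$. This says that $D$ is a subscheme of $\Delta$. The two schemes
have the same points and $\Delta$ is reduced, so they are equal.
\EndProof

\medskip
Parts \ref{item-cm} and \ref{item-cm-1} are now a special case of Lemma
\ref{lemma-complex} below.

We deduce part \ref{item-ext1}. The canonical bundle of $S$ is trivial, so
duality for $\pi$ \cite[Theorem III.11.1]{hartshorne} identifies the dual complex
$V_\bullet^*$ with $R\pi_*R\RelHom(\E'',\E')[1]$. Claim \ref{claim-reduced}, with
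the two families exchanged, applies to $f^*$ and shows that
$\RelExt^2=\coker f$ is a line bundle on $\Delta$. The sheaf $\RelExt^0=\ker g$ is
torsion free and supported on $\Delta$, so it is zero. Hence
$[\RelExt^1]=-\RelExt^!+[\RelExt^2]$. Since $m$ is even, (C) and the Whitney
formula give
\begin{align*}
c_{m-1}(\RelExt^1)&=c_{m-1}(-\RelExt^!)=0,\\
c_m(\RelExt^1)&=c_m(-\RelExt^!)+c_m(\RelExt^2)=[\Delta]-(m-1)!\,[\Delta].
\end{align*}
It remains only to prove the Lemma.
\EndProof

\begin{lemma}
\label{lemma-complex}
Let $X$ be a smooth variety and $\Delta\subset X$ a closed subscheme of pure
codimension $m\geq 2$. Let
$V_{-1}\xrightarrow{g}V_0\xrightarrow{f}V_1$ be a complex of vector bundles on
$X$, whose class $V:=V_0-V_{-1}-V_1$ has rank $m-2$. Suppose that
$D(g)=\Delta$, and that $\coker f(x)$ is one-dimensional for $x\in\Delta$ and
zero for $x\notin\Delta$. Then
\begin{enumerate}
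\item\label{item-lemma-cm}
$c_m(V)=[\Delta]$,
\item\label{item-lemma-cm-1}
$c_{m-1}(V)=0$.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof:}
\ref{item-lemma-cm})
Let $p:Y\to X$ be the total space of $V_1$. Define
\[
\tilde f\ :\ p^*V_0\oplus\OO_Y\ \longrightarrow\ p^*V_1
\]
over a point $(x,v)\in Y$, $v\in V_1(x)$, by $(w,t)\mapsto f(x)w+tv$. It fails to
be surjective exactly when $x\in\Delta$ and $v$ lies in the hyperplane
$\im f(x)$. These points form a closed subset of codimension $m+1$ in $Y$. Let
$U$ be its complement and $q:U\to X$ the restriction of $p$. By (A), the pullback
$q^*:A^m(X)\to A^m(U)$ is an isomorphism.

Over $U$, the kernel $W$ of $\tilde f$ is a subbundle of $q^*V_0\oplus\OO_U$, and
\[
W-q^*V_{-1}\ =\ q^*V+\OO_U \qquad\text{in } K(U).
\]
This class has rank $m-1$. Since $fg=0$, the homomorphism $(q^*g,0)$ factors
through a homomorphism
\[
\tilde g\ :\ q^*V_{-1}\ \longrightarrow\ W.
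\]
Locally $W$ is a direct summand of $q^*V_0\oplus\OO_U$, so $\tilde g$,
$(q^*g,0)$ and $q^*g$ have the same ideals of minors. Thus
$D(\tilde g)=q^{-1}(\Delta)$. As $q$ is flat, this scheme has pure codimension
$m$, which is the expected one. Porteous' formula (B) gives
\[
q^*c_m(V)\ =\ c_m(W-q^*V_{-1})\ =\ [q^{-1}(\Delta)]\ =\ q^*[\Delta],
\]
and so $c_m(V)=[\Delta]$.

\smallskip
\ref{item-lemma-cm-1})
On $X\setminus\Delta$, the class $V$ is represented by the vector bundle
$\ker f/\im g$, of rank $m-2$. So $c_{m-1}(V)$ restricts to zero there, and the
restriction $A^{m-1}(X)\to A^{m-1}(X\setminus\Delta)$ is injective by (A).
\EndProof

\begin{rem}
{\rm
The parity of $m$ plays no role in Lemma \ref{lemma-complex}, whereas
\cite[Lemma 4]{markman} gives $c_m(V)=0$ for odd $m$. There is no conflict,
because the odd case does not occur there unless $\Delta$ is empty. In that lemma
$\Delta$ is smooth, and both $\coker f$ and $\coker(g^*)$ are line bundles on
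$\Delta$. Near a point $x\in\Delta$, we can split off acyclic summands to reduce
the complex to $\OO\to\OO^m\to\OO$. The entries $g_1,\dots,g_m$ of $g$ then
generate the ideal of $\Delta$, so they form a regular sequence. The relation
$\sum f_ig_i=0$ implies that $f_i=\sum a_{ij}g_j$ for a skew-symmetric matrix
$(a_{ij})$. The $f_i$ generate the same ideal, so this matrix is invertible at
$x$. Hence $m$ is even.
}
\end{rem}

\section{A generalization for moduli spaces without a universal sheaf}
\label{sec-general}

We no longer assume that $\M\times S$ carries a universal sheaf. Let $T'$ and
$T''$ be smooth quasi-projective varieties, parametrizing flat families $\E'$
and $\E''$ of sheaves which belong to $\M$.

\begin{prop}
Suppose that $m\geq 2$ and that the classifying morphisms $T'\to\M$ and
$T''\to\M$ are smooth. Then the three parts of Theorem \ref{thm-diagonal} hold
with $X:=T'\times T''$ and $\Delta:=T'\times_\M T''$.
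\end{prop}

\noindent
{\bf Proof:}
The proof of Theorem \ref{thm-diagonal} used only the following properties of
$X$ and $\Delta$. The variety $X$ is smooth and quasi-projective. The subscheme
$\Delta$ is the one on which the two classifying morphisms $X\to\M$ agree, and it
is smooth of pure codimension $m$. The last property holds here because
$X\to\M\times\M$ is smooth, and the others hold by definition.
\EndProof

\medskip
One may take for $T'$ and $T''$ the \'etale locally trivial projective bundle
over $\M$, with its family of sheaves, described in \cite[Section 3]{markman}.
This is the form in which the Theorem is applied there to moduli spaces which
have only a semi-universal sheaf.

\end{document}
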